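# A polynomially bounded operator that is not quasisimilar to a contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a polynomially bounded Hilbert space operator need not be quasisimilar to a contraction. This answers the quasisimilarity version of Halmos's problem. The example can be cyclic, have polynomial bound arbitrarily close to 1, and differ from the unilateral shift by an arbitrarily small operator belonging to every Schatten class $\mathcal S_p$, $p>1$. The range of $p$ is sharp: every cyclic polynomially bounded trace class perturbation of the shift is quasisimilar to an isometry. A second example is a quasiaffine transform of the bilateral shift.

## 1. Introduction

All operators are bounded and act between complex Hilbert spaces. For an operator $T$ and $d\ge1$, put
$$\kappa_d(T)=\sup\{\|P(T)\|:\ P \text{ a } d\times d \text{ matrix polynomial},\ \|P\|_\infty\le 1\},$$
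where $\|\cdot\|_\infty$ is the supremum norm on the unit disc $\mathbb D$. The operator $T$ is *polynomially bounded* if $\kappa_1(T)<\infty$. By the Sz.-Nagy dilation theorem, a contraction has $\kappa_d=1$ for every $d$.

Write $T\prec R$ if $XT=RX$ for some injective $X$ with dense range. The operators are *quasisimilar* if $T\prec R$ and $R\prec T$. We denote by $S$ and $U$ multiplication by $z$ on $H^2$ and on $L^2(\mathbb T,m)$, where $m$ is normalized Lebesgue measure. Schatten norms are written $\|\cdot\|_p$. A power bounded $T$ with $T^{*n}\to0$ strongly is of class $C_{00}$ if $T^n\to0$ strongly, and of class $C_{10}$ if $\inf_n\|T^nx\|>0$ for all $x\neq0$.

### The problem and previous results

Answering Halmos, Pisier [P] constructed a polynomially bounded operator that is not *similar* to a contraction. The corresponding question for quasisimilarity is recorded by Kérchy [K2, Question 19]:

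> Is every polynomially bounded operator quasisimilar to a contraction?

To my knowledge it has remained open. The best previous results are the following.

* Bercovici and Prunaru [BP] proved that for every polynomially bounded $T$ there are contractions $R_1,R_2$ with $R_1\prec T\prec R_2$. They also obtained a positive answer for operators of class $C_0$. For the class $C_{11}$ a positive answer is classical [SF].
* Müller and Tomilov [MT] constructed a *power bounded* operator that is not quasisimilar to a contraction.
* Gamal' [G2] constructed cyclic polynomially bounded operators that are not similar to contractions. These are, however, quasisimilar to contractions.

The theorem of [BP] points to the difficulty. Let $R$ be the sum of infinitely many copies of $R_1\oplus R_2$. Then $T\oplus R$ is quasisimilar to the contraction $R$. Hence no obstruction that passes from a direct summand to the whole operator can answer the question.

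### New results

For $M>1$ put
$$\gamma_d(M)=\sup\{\kappa_d(A):\ \kappa_1(A)\le M\}.$$
This quantity has order $\sqrt d$ (Lemma 1). Call $T$ **$M$-extremal** if $\kappa_1(T)\le M$ and, whenever $XT=RX$, $YR=TY$ and $YX\ne0$,
$$\kappa_d(R)\ \ge\ \frac{\|YX\|}{M\,\|X\|\,\|Y\|}\,\gamma_d(M)\qquad\text{for all } d\ge1. \tag{1}$$

In particular, **an $M$-extremal operator is polynomially bounded and is not quasisimilar to a contraction**. Every polynomially bounded operator $R$ quasisimilar to it has $\kappa_d(R)\asymp\sqrt d$, the fastest possible growth.

**Theorem A.** *Let $M>1$, $q>1$ and $\varepsilon>0$. There is $K\in\bigcap_{p>1}\mathcal S_p$ with $\|K\|_q<\varepsilon$ such that $S+K$ is $M$-extremal, cyclic, and of class $C_{00}$.*

**Theorem B.** *For every $M>1$ there is an $M$-extremal operator $T$ of class $C_{10}$ with $T\prec U$.*

**Theorem C.** *If $K\in\mathcal S_1$ and $S+K$ is cyclic and polynomially bounded, then $S+K$ is quasisimilar to an isometry.*

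A consequence for $C_0$-semigroups is given at the end of Section 4.

### The method

The general idea of upgrading quasisimilarity to similarity comes from Gamal' [G1], who studies power bounded operators quasisimilar to singular unitaries. She shows that quasisimilarity implies similarity, with a bound, once a suitable limit of powers is *invertible*. She also shows that it suffices to find such a limit separately on each of countably many spectral pieces [G1, Theorems 2.5, 2.11, 2.12].

Our obstruction resembles this mechanism. We build $T$ from finite-dimensional spectral pieces so that $YX$ is necessarily $\varphi(T)$ for some $\varphi\in H^\infty$. By Fatou's theorem, $YX$ then has an invertible limit along suitable sequences of pieces. On those pieces a quasisimilarity gives the same uniform estimates as a similarity, and Pisier's theorem rules these out.

Moving cyclic finite-dimensional blocks by disc automorphisms, and extending the shift by such blocks, are devices from [G2]. There the eigenvalues form a Blaschke sequence. Here they form a dominating sequence in the sense of [BSZ].

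### Results used

Besides standard facts, we use the following four theorems.

**(F1)** (Pisier [P, Theorem 1.1 and Remark 1.3].) Let $(C_n)_{n\ge1}$ be operators with $\|\sum\alpha_nC_n\|\le(\sum|\alpha_n|^2)^{1/2}$ for all scalars $\alpha_n$. Then there are $c_0>0$, contractions $V_1,V_2$, and operators $F_s$ ($s>0$) such that $\kappa_1(F_s)\le1+c_0s$ and
$$V_1f(F_s)V_2=s\sum_n\hat f(2^n)C_n$$
for all polynomials $f$.

**(F2)** (Bourgain [B], with Pietsch factorization.) There is an absolute constant $c_1$ such that every operator $u$ from the disc algebra to a Hilbert space satisfies $\|uf\|\le c_1\|u\|\,\|f\|_{L^2(\nu)}$ for some probability measure $\nu$ on $\mathbb T$.

**(F3)** (Macaev; see [GK, Chapter III].) Triangular truncation is bounded on $\mathcal S_p$ for $1<p<\infty$.

**(F4)** (Mlak [M]; see also [K2].) A polynomially bounded operator is similar to $T_a\oplus U_s$, where $U_s$ is a singular unitary and $T_a$ has a weak-\* continuous $H^\infty$ functional calculus.

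## 2. Finite-dimensional blocks

Fix $M>1$. Estimates of the following kind go back to [B] and [P]. We include a derivation.

**Lemma 1.** *There is an absolute constant $c>0$ such that*
$$c(M-1)\sqrt d\le\gamma_d(M)\le c_1M\sqrt d .$$

*Proof.* Let $\kappa_1(A)\le M$ and $\|P\|_\infty\le1$. Applying (F2) to the maps $f\mapsto f(A)x$ shows that each of the $d$ columns of $P(A)$ has norm at most $c_1M$. This gives the upper bound.

For the lower bound, take independent random signs $\epsilon_{ijn}$, $1\le i,j,n\le d$. For fixed unit vectors $\xi,\eta,\alpha\in\mathbb C^d$, Hoeffding's inequality gives
$$\Pr\Big(\Big|\sum\epsilon_{ijn}\xi_i\eta_j\alpha_n\Big|>9\sqrt d\Big)\le4e^{-81d/4}.$$
The unit sphere has a $\frac16$-net with at most $13^{2d}$ points, and $4\cdot13^{6d}e^{-81d/4}<1$. So for some choice of signs the trilinear form is bounded by $9\sqrt d$ on the net, and hence has norm at most $18\sqrt d$.

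Put $C_n^{(d)}=(18\sqrt d)^{-1}[\epsilon_{ijn}]_{i,j}$ for $n\le d$, and $C_n^{(d)}=0$ for $n>d$. Apply (F1) to $C_n=\bigoplus_dC_n^{(d)}$, with $s=(M-1)/c_0$. The polynomial $P(z)=\sum_nC_n^{(d)}z^{2^n}$ has $\|P\|_\infty\le\sqrt d$. Testing on the unit vector $d^{-1/2}\sum_i e_i\otimes e_i$ gives
$$\|P(F_s)\|\ge s\Big\|\sum_nC_n^{(d)}\otimes C_n^{(d)}\Big\|\ge\frac sd\sum_n\|C_n^{(d)}\|_2^2=\frac{sd}{324}.\qquad\square$$

If $B$ is a matrix with $\sigma(B)\subset\mathbb D$, then
$$P(B)=\frac1{2\pi i}\int_{\mathbb T}P(z)\otimes(z-B)^{-1}\,dz .$$
Thus $\kappa_d$ is finite and continuous on the set of such matrices of a given size. Polynomial approximation shows that $\kappa_d(\tau(B))=\kappa_d(B)$ for every automorphism $\tau$ of $\mathbb D$.

Let $\theta(w)=\exp\big(-\frac{1-w}{1+w}\big)$. Call a square matrix $B$ *admissible* if $\sigma(B)\subset\mathbb D$, $\kappa_1(B)<M$, and $\theta(B)$ has simple eigenvalues.

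**Lemma 2.** $\gamma_d(M)=\sup\{\kappa_d(B):B\text{ admissible}\}$.

*Proof.* Let $\kappa_1(A)\le M$, $\|P\|_\infty\le1$ and $0<a<\|P(A)\|$. We find an admissible $B$ with $\|P(B)\|>a$.

Let $S_n$ be the nilpotent Jordan block of size $n$. For a polynomial $f$, the operator $f(A\otimes S_n)$ is a compression of $f(A\otimes U)$, which is multiplication by $\zeta\mapsto f(\zeta A)$. Hence $\kappa_1(A\otimes S_n)\le M$.

For $u_n=n^{-1/2}(1,\dots,1)$ and fixed $j$ we have $\langle S_n^ju_n,u_n\rangle\to1$. Therefore $\|P(A\otimes S_n)\|>a$ for some $n$. Choose a vector witnessing this inequality, and restrict $A\otimes S_n$ to the invariant subspace generated by its $d$ coordinates. By nilpotence this subspace is finite-dimensional. We obtain a nilpotent matrix $B_0$ with $\kappa_1(B_0)\le M$ and $\|P(B_0)\|>a$.

Choose $t\in(0,1)$ with $\|P(tB_0)\|>a$. The Poisson kernel $\mathsf P_t$ is at least $\beta=(1-t)/(1+t)$, and
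$$f(tB_0)=\beta f(0)I+\int_{\mathbb T} f(\zeta B_0)\,(\mathsf P_t(\zeta)-\beta)\,dm(\zeta).$$
So $\kappa_1(tB_0)\le\beta+(1-\beta)M<M$.

Finally, perturb the diagonal of a triangular form of $tB_0$ so that $\theta$ takes distinct values on it. By continuity, a small enough perturbation gives the required $B$. $\square$

By Lemma 2 we can fix a sequence $(B_k)_{k\ge1}$ of admissible matrices such that
$$\text{each term occurs infinitely often, and }\ \sup_k\kappa_d(B_k)=\gamma_d(M)\ \text{ for all }d. \tag{2}$$

For $N\ge2$ put $r=1-1/N$ and $b_N(w)=(w+r)/(1+rw)$. For $w\in\mathbb D$,
$$1-b_N(w)=\frac{1-w}{N(1+rw)},\qquad 1-|b_N(w)|^2\ge\frac{1-|w|^2}{4N}. \tag{3}$$
For admissible $B$ define
$$A(B,N)=\bigoplus_{\omega^N=1}\omega\,b_N(B).$$
This matrix has spectrum in $\mathbb D$, and $\kappa_1(A(B,N))<M$.

**Lemma 3.** *Let $B$ be admissible. There is a constant $c_B$ such that, for all large $N$, the matrix $A=A(B,N)$ and the space $E$ on which it acts have the following properties.*

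(a) *$\|I-A^*A\|_p\le c_BN^{1/p-1}$ for $1<p\le\infty$.*

(b) *There are a unit vector $x\in E$ and a linear map $L:E\to z^N\mathbb C[z]$ such that*
$$(Le)(A)x=e,\qquad\|Le\|_{H^2}\le c_B\|e\|\qquad(e\in E).$$

*Proof.* Let $B$ have size $\ell$, so that $\dim E=\ell N$. Put $D=b_N(B)$. By (3),
$$N(I-D)\to(I-B)(I+B)^{-1}\qquad(N\to\infty).$$
Hence $\|I-D\|=O(1/N)$, which gives (a). It also follows that $D^N\to\theta(B)$ and that $\max_{0\le j<N}\|D^{-j}\|$ stays bounded.

The matrix $\theta(B)$ is invertible and has a unit cyclic vector $u$. So $g\mapsto g(\theta(B))u$ is injective on $\mathcal P=\operatorname{span}(z,\dots,z^\ell)$. Consequently there is $a>0$ such that, for all large $N$,
$$\|D^jg(D^N)u\|\ge a\|g\|_{H^2}\qquad(g\in\mathcal P,\ 0\le j<N).$$

Put $x=N^{-1/2}(u,\dots,u)$. Each $f$ in $\mathcal P_N=\operatorname{span}\{z^n:N\le n<(\ell+1)N\}$ can be written uniquely as $f=\sum_{j=0}^{N-1}z^jg_j(z^N)$ with $g_j\in\mathcal P$. Parseval's identity on the $N$th roots of unity gives
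$$\|f(A)x\|^2=\frac1N\sum_{\omega}\Big\|\sum_j\omega^jD^jg_j(D^N)u\Big\|^2=\sum_j\|D^jg_j(D^N)u\|^2\ge a^2\|f\|_{H^2}^2 .$$
Since $\dim\mathcal P_N=\dim E$, the map $f\mapsto f(A)x$ is a bijection from $\mathcal P_N$ onto $E$. Let $L$ be its inverse. $\square$

## 3. The invertible limit argument

Consider the following hypotheses on an operator $T$ on $\mathcal H$.

**(H1)** $\mathcal H$ is a Hilbert space of holomorphic functions on $\Omega=\mathbb D\setminus\Lambda$, where $\Lambda$ is a possibly empty set with no accumulation point in $\mathbb D$. Point evaluations are continuous and $1\in\mathcal H$. The operator $T$ is multiplication by $z$, and $\kappa_1(T)\le M$. For each $\lambda\in\Omega$, the space $(T-\lambda)\mathcal H+\mathbb C1$ is dense in $\mathcal H$.

**(H2)** There are integers $N_k\to\infty$ such that, with $A_k=A(B_k,N_k)$ acting on $E_k$, there exist operators $Q_k:\mathcal H\to E_k$ and $J_k:E_k\to\mathcal H$ satisfying
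$$Q_kT=A_kQ_k,\qquad Q_kJ_k=I,\qquad\|Q_k\|\le1,\qquad\limsup_k\|J_k\|\le1 .$$

The next lemma is the usual reproducing kernel argument.

**Lemma 4.** *Assume (H1). For $\varphi\in H^\infty$, multiplication by $\varphi$ is an operator $\varphi(T)$ on $\mathcal H$ of norm at most $M\|\varphi\|_\infty$. It is the weak operator limit of $\varphi_n(T)$, where $\varphi_n$ are the Fejér means of $\varphi$. Every operator commuting with $T$ has this form. Moreover, $T^{*n}\to0$ strongly.*

*Proof.* The reproducing kernels $k_\lambda$, $\lambda\in\Omega$, are nonzero and span a dense subspace. So a bounded, pointwise convergent sequence in $\mathcal H$ converges weakly. Applying this to $\varphi_nf$, with $f\in\mathcal H$, proves the first two assertions.

By (H1), $\ker(T-\lambda)^*=\mathbb Ck_\lambda$. If $Z$ commutes with $T$, it follows that $Z^*k_\lambda=\overline{\varphi(\lambda)}k_\lambda$ for a function $\varphi$ with $|\varphi|\le\|Z\|$. Thus $Zf=\varphi f$ for all $f$. The function $\varphi=Z1$ is bounded and holomorphic on $\Omega$, so it extends to an element of $H^\infty$.

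Finally, $T^{*n}k_\lambda=\bar\lambda^nk_\lambda\to0$, and $T$ is power bounded. $\square$

**Proposition 5.** *An operator satisfying (H1) and (H2) is $M$-extremal.*

*Proof.* Let $XT=RX$, $YR=TY$ and $YX\ne0$. By Lemma 4, $YX=\varphi(T)$ for some nonzero $\varphi\in H^\infty$. Passing to the limit along Fejér means gives $Q_k\varphi(T)=\varphi(A_k)Q_k$. Hence, for every polynomial $f$,
$$f(A_k)\varphi(A_k)=Q_kf(T)YXJ_k=Q_kYf(R)XJ_k. \tag{4}$$

Fix a term $B$ of the sequence $(B_k)$. Fix also a point $\zeta\in\mathbb T$ at which $\varphi$ has a nonzero nontangential limit $\varphi(\zeta)$. From now on, $k\to\infty$ through the infinite set $\{k:B_k=B\}$.

Choose an $N_k$th root of unity $\omega_k$ with $|\omega_k-\zeta|\le\pi/N_k$, and put $\tau_k=\omega_kb_{N_k}$. By (3), for $|w|\le s<1$,
$$|\tau_k(w)-\zeta|\le\frac1{N_k}\Big(\pi+\frac2{1-s}\Big),\qquad1-|\tau_k(w)|^2\ge\frac{1-s^2}{4N_k}.$$
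So the sets $\tau_k(s\overline{\mathbb D})$ tend to $\zeta$ within a fixed Stolz region. Therefore $\varphi\circ\tau_k\to\varphi(\zeta)$ locally uniformly in $\mathbb D$. With $D_k=\tau_k(B)$, we obtain the invertible limit
$$\varphi(D_k)\longrightarrow\varphi(\zeta)I . \tag{5}$$

The matrix $D_k$ is an orthogonal summand of $A_k$. Apply (4) to each entry of a $d\times d$ matrix polynomial and restrict to this summand. For large $k$ we get
$$\kappa_d(B)=\kappa_d(D_k)\le\|\varphi(D_k)^{-1}\|\,\|J_k\|\,\|X\|\,\|Y\|\,\kappa_d(R).$$
By (5), this gives in the limit
$$|\varphi(\zeta)|\,\kappa_d(B)\le\|X\|\,\|Y\|\,\kappa_d(R).$$
Take the supremum over $B$, using (2), and over $\zeta$, using Fatou's theorem. Then
$$\|\varphi\|_\infty\,\gamma_d(M)\le\|X\|\,\|Y\|\,\kappa_d(R).$$
Since $\|YX\|\le M\|\varphi\|_\infty$, inequality (1) follows. $\square$

## 4. Proof of Theorem A

We may assume $1<q\le2$. Let $\delta\in(0,1)$, to be chosen small at the end.

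### Step 1: the construction

Let $\mathcal B$ be the space of holomorphic functions on $\mathbb D$ with
$$\|f\|_{\mathcal B}^2=\sum_{n\ge0}(n+1)^{-\delta}|\hat f(n)|^2<\infty .$$
Multiplication by $z$ on $\mathcal B$ is a contraction $W$. The operator $I-W^*W$ is diagonal, with entries
$$0\le1-\Big(\frac{n+1}{n+2}\Big)^\delta\le\frac\delta{n+1}. \tag{6}$$

We choose numbers $t_k>0$ and integers $N_k$ recursively. Given these, let $A_k=A(B_k,N_k)$, let $E_k,x_k,L_k$ be as in Lemma 3, and put $J_k=t_k^{-1}L_k$.

Suppose the choices have been made for all $j<k$. First choose $0<t_k\le\delta2^{-k}$ so small that
$$t_kM\|J_je\|_\infty\le2^{-k}\|e\|\qquad(j<k,\ e\in E_j). \tag{7}$$
Then choose $N_k>k$ so large that Lemma 3 applies and
$$\|J_ke\|_{\mathcal B}^2+\sum_{j<k}\|(J_ke)(A_j)\|^2\le4^{-k}\|e\|^2\qquad(e\in E_k), \tag{8}$$
$$\|I-A_k^*A_k\|_{p_k}\le\delta2^{-k},\qquad p_k=1+\frac{q-1}k. \tag{9}$$
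Condition (9) can be met by Lemma 3(a). By Lemma 3(b) and Cauchy–Schwarz, the left side of (8) is at most
$$t_k^{-2}c_{B_k}^2\Big(N_k^{-\delta}+\sum_{j<k}\sum_{n\ge N_k}\|A_j^n\|^2\Big)\|e\|^2 .$$
The expression in parentheses tends to $0$ as $N_k\to\infty$, so (8) can be met too.

Define continuous maps $Q_k:\mathcal B\to E_k$ by $Q_kf=t_kf(A_k)x_k$, and put
$$\|f\|^2=\|f\|_{\mathcal B}^2+\sum_k\|Q_kf\|^2 .$$
By Fatou's lemma, the functions of finite norm form a Hilbert space. It contains the polynomials, because $\|Q_kf\|\le t_kM\|f\|_\infty$. Let $\mathcal H$ be the closure of the polynomials in this space, and let $T$ be multiplication by $z$ on $\mathcal H$.

### Step 2: $T$ is $M$-extremal, cyclic and of class $C_{00}$

The isometry $f\mapsto(f,Q_1f,Q_2f,\dots)$ identifies $T$ with the restriction of
$$\widetilde T=W\oplus\bigoplus_kA_k$$
to an invariant subspace. Hence $\kappa_1(T)\le M$. Since the polynomials are dense, $T$ is cyclic and (H1) holds with $\Lambda=\varnothing$.

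By construction, $Q_kT=A_kQ_k$, $Q_kJ_k=I$, and $\|Q_k\|\le1$ on $\mathcal H$. Using (8) for the earlier blocks and (7) for the later ones, we get
$$\|J_ke\|^2\le\Big(4^{-k}+1+\sum_{l>k}4^{-l}\Big)\|e\|^2 .$$
So (H2) holds, and $T$ is $M$-extremal by Proposition 5.

Dominated convergence gives $\|z^n\|\to0$. Thus $T^n\to0$ on polynomials, and hence strongly. By Lemma 4, $T$ is of class $C_{00}$.

### Step 3: a factorization of cyclic operators

This step applies to any operator $T$ with a unit cyclic vector $x$ on an infinite-dimensional space. It will be used again in Section 6.

Apply the Gram–Schmidt process to $x,Tx,T^2x,\dots$ to get an orthonormal basis $\pi_0=x,\pi_1,\dots$. Let $S'$ be the shift $\pi_n\mapsto\pi_{n+1}$, and put
$$v=T^*x,\qquad G=S'^*T,\qquad\Delta=T^*T-I-\langle\cdot,v\rangle v .$$
Since $I-S'S'^*=\langle\cdot,x\rangle x$, we have
$$T=S'G+\langle\cdot,v\rangle x,\qquad G^*G=I+\Delta. \tag{10}$$
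The matrix of $G$ is upper triangular, with diagonal entries $g_n=\langle T\pi_n,\pi_{n+1}\rangle>0$.

Let $G_n$ and $\Delta_n$ be the compressions of $G$ and $\Delta$ to $\operatorname{span}(\pi_0,\dots,\pi_{n-1})$. This subspace is invariant for $G$, so $G_n^*G_n=I+\Delta_n$. In particular,
$$\det(I+\Delta_n)=(g_0\cdots g_{n-1})^2. \tag{11}$$

### Step 4: $T$ is close to the shift

We return to the operator of Step 1 and take $x=1/\|1\|$. Note that $\|1\|\ge1$. The constants implied in $O(\delta)$ below depend only on $M$ and $q$.

The operator $I-T^*T$ is a compression of $I-\widetilde T^*\widetilde T$. By (6) and (9), it belongs to every $\mathcal S_p$ with $p>1$, and $\|I-T^*T\|_q=O(\delta)$.

Since $zf\perp1$ in $\mathcal B$,
$$|\langle Tf,1\rangle|=\Big|\sum_k\langle A_kQ_kf,t_kx_k\rangle\Big|\le M\delta\|f\| .$$
Hence $\|v\|\le M\delta$. It follows that $\Delta\in\bigcap_{p>1}\mathcal S_p$ and $\|\Delta\|_2\le\|\Delta\|_q=O(\delta)$. Take $\delta$ so small that $\|\Delta\|\le\frac12$.

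We use (11), the inequality $g-1\ge\log g$, and the inequality $t-\log(1+t)\le t^2$ for $|t|\le\frac12$. They give
$$\|G_n-I\|_2^2=\operatorname{tr}\Delta_n-2\sum_{j<n}(g_j-1)\le\operatorname{tr}\Delta_n-\log\det(I+\Delta_n)\le\|\Delta\|_2^2 .$$
So $\Phi=G-I$ satisfies $\|\Phi\|_2\le\|\Delta\|_2$, and therefore $\|\Phi^*\Phi\|_1\le\|\Delta\|_2^2$.

By (10), $\Phi+\Phi^*=\Delta-\Phi^*\Phi$. The operator $\Phi$ is the strictly upper triangular part of $\Phi+\Phi^*$ plus half of its diagonal. By (F3), $\Phi\in\bigcap_{p>1}\mathcal S_p$ and $\|\Phi\|_q=O(\delta)$. The same then holds for
$$K=T-S'=S'\Phi+\langle\cdot,v\rangle x .$$
Choose $\delta$ so that $\|K\|_q<\varepsilon$, and identify $S'$ with $S$. This proves Theorem A. $\square$

**Corollary 6.** *For every $M>1$ there is a $C_0$-semigroup $(T_t)$ on a Hilbert space such that*
$$\Big\|\int_0^\infty b(t)T_t\,dt\Big\|\le M\sup_{\operatorname{Re}s>0}\Big|\int_0^\infty b(t)e^{-st}\,dt\Big|\qquad(b\in L^1(0,\infty)),$$
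*and $(T_t)$ is not quasisimilar to any $C_0$-semigroup of contractions.*

*Proof.* Let $T_t$ be multiplication by $\exp\big(-t\frac{1+z}{1-z}\big)$ on $\mathcal H$. By Lemma 4 this is a bounded semigroup. Testing against reproducing kernels shows that it is weakly continuous, hence strongly continuous. The integral on the left is multiplication by the Laplace transform of $b$ evaluated at $\frac{1+z}{1-z}$. So the inequality follows from Lemma 4.

In particular, $I-2\int_0^\infty e^{-t}T_t\,dt=T$. For a contraction semigroup, the same formula gives its cogenerator, which is a contraction [SF, §III.8]. Operators intertwining the two semigroups also intertwine $T$ with this contraction. Since $T$ is $M$-extremal, the semigroups cannot be quasisimilar. $\square$

## 5. Proof of Theorem B

By Lemma 3 we can choose $N_k\to\infty$ so that the matrices $A_k=A(B_k,N_k)$ have the following properties:

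* each $A_k$ is cyclic;
* $\|I-A_k^*A_k\|\to0$;
* the spectra $\sigma(A_k)$ are pairwise disjoint, and $\sigma(A_k)\subset\{1-1/k<|z|<1\}$.

Put $A=\bigoplus A_k$ on $E=\bigoplus E_k$, and $\Lambda=\bigcup\sigma(A_k)$.

**Construction.** Let $y_k$ be a cyclic vector for $A_k^*$, and define
$$(\rho_ke)(z)=\langle(z-A_k)^{-1}e,y_k\rangle\qquad(e\in E_k).$$
This rational function vanishes at infinity, and its poles lie in $\sigma(A_k)$. Its Laurent coefficients at infinity are $\langle e,A_k^{*n}y_k\rangle$. So $\rho_k$ is an injective map into $L^2\ominus H^2$. It satisfies
$$z\rho_ke=\langle e,y_k\rangle+\rho_kA_ke. \tag{12}$$

Because the spectra are disjoint, the map $(e_1,\dots,e_n)\mapsto\sum_{k\le n}\rho_ke_k\in L^2$ is injective. It is therefore bounded below by some $\eta_n>0$. Rescale $y_1,y_2,\dots$ successively so that
$$\|y_k\|\le2^{-k},\qquad\|\rho_k\|\le2^{-k}\min(1,\eta_1,\dots,\eta_{k-1}),\qquad\sup_{|z|\le1-1/k}|(\rho_ke)(z)|\le2^{-k}\|e\| .$$

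Then $y=(y_k)\in E$, and $\rho e=\sum\rho_ke_k$ defines a bounded operator $\rho:E\to L^2\ominus H^2$. It is injective. Indeed, if $\rho e=0$, then for every $n$,
$$\eta_n\|(e_1,\dots,e_n)\|\le\Big\|\sum_{k>n}\rho_ke_k\Big\|\le2^{-n}\eta_n\|e\|,$$
which forces $e=0$.

For $h\in H^2$ and $e\in E$, write $[h,e]=(h+\rho e,\,e)\in L^2\oplus E$. These vectors form a closed subspace $\mathcal H$. By (12), it is invariant for $U\oplus A$, and the restriction $T$ acts by
$$T[h,e]=[zh+\langle e,y\rangle,\ Ae].$$
In particular, $\kappa_1(T)\le M$.

**Verification of (H1).** Associate with $[h,e]$ the function $h+\sum_k\rho_ke_k$ on $\mathbb D\setminus\Lambda$. By the last scaling condition, the series converges locally uniformly and point evaluations are continuous. The function is meromorphic in $\mathbb D$. Its principal parts determine each $\rho_ke_k$, and hence $e$. So the function determines $[h,e]$. Under this identification, $T$ is multiplication by $z$, by (12).

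Let $\lambda\in\mathbb D\setminus\Lambda$. Each $A_k-\lambda$ is invertible. The inverses are uniformly bounded, because $\|I-A_k^*A_k\|\to0$. Thus $A-\lambda$ is invertible. Modulo $(T-\lambda)\mathcal H$, every vector is therefore congruent to some $[h,0]$, and hence to the constant $h(\lambda)$. This proves (H1).

**Verification of (H2).** Put $Q_k[h,e]=e_k$, and $J_ke=[0,e]$ for $e\in E_k$. Then $Q_kT=A_kQ_k$, $Q_kJ_k=I$, $\|Q_k\|\le1$ and $\|J_k\|^2\le1+4^{-k}$. By Proposition 5, $T$ is $M$-extremal.

**The relation $T\prec U$.** The map $X[h,e]=h+\rho e\in L^2$ is an injective contraction with $XT=UX$. Its range contains $H^2$. Taking for $e$ an eigenvector of some $A_k$, we see that the range also contains $(z-\lambda)^{-1}$ for every $\lambda\in\Lambda$. A function orthogonal to the range therefore has the form $\overline{zu}$, where $u\in H^2$ vanishes on $\Lambda$.

Fix an eigenvalue $w$ of $B_1$. Whenever $B_k=B_1$, the set $\sigma(A_k)$ contains $N_k$ distinct points of modulus $|b_{N_k}(w)|$. By (3), these points contribute at least $(1-|w|^2)/4$ to $\sum_{\lambda\in\Lambda}(1-|\lambda|^2)$. This happens for infinitely many $k$, so $\Lambda$ violates the Blaschke condition. Hence $u=0$, and $T\prec U$.

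Finally, $\|T^nf\|\ge\|Xf\|>0$ for $f\ne0$. By Lemma 4, $T$ is of class $C_{10}$. $\square$

## 6. Proof of Theorem C

Let $T=S+K$, denote its space by $\mathcal H$, and let $x$ be a unit cyclic vector.

### Step 1: a lower bound for monic polynomials

The operator $T$ is Fredholm of index $-1$, and cyclicity gives $\mathcal H=T\mathcal H+\mathbb Cx$. Hence $T$ is injective and $x\notin T\mathcal H$.

Use the notation of Step 3 in Section 4. If $Gf=0$, then $Tf\in\mathbb Cx$, so $f=0$. Thus $I+\Delta=G^*G$ is injective. Since $K\in\mathcal S_1$, we have $\Delta\in\mathcal S_1$, and therefore
$$\det(I+\Delta_n)\to\det(I+\Delta)\neq0.$$
By (11), $a=\inf_{n\ge0}g_0\cdots g_{n-1}$ is positive.

If $f$ is a monic polynomial of degree $n$, then $\langle f(T)x,\pi_n\rangle=g_0\cdots g_{n-1}$. Hence
$$\|f(T)x\|\ge a\qquad\text{for every monic polynomial }f. \tag{13}$$

### Step 2: an intertwiner into the shift

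We use the isometric asymptote [K1]. It consists of an isometry $V$ and an operator $X_0$ with dense range, such that $X_0T=VX_0$ and $\|X_0h\|^2$ is a Banach limit of $\|T^nh\|^2$. The vector $y=X_0x$ is cyclic for $V$. By (13), $\|f(V)y\|\ge a$ for all monic $f$.

Suppose that $V$ is unitary. Then $y$ lies in the closed span of $\{V^ny:n\ge1\}$. So $\|g(V)y\|<a$ for some polynomial $g$ with $g(0)=1$. The polynomial $f(z)=z^{\deg g}\,\overline{g(1/\bar z)}$ is monic, and $|f|=|g|$ on $\mathbb T$. Thus $\|f(V)y\|<a$, a contradiction.

By the Wold decomposition, $V$ therefore has a summand $S$. Projecting onto it gives an operator $X:\mathcal H\to H^2$ with dense range and $XT=SX$.

By (F4) we may, after a similarity, write $T=T_a\oplus U_s$. The operator $X$ maps the space of $U_s$ into $\bigcap_nS^nH^2=\{0\}$. So the restriction $X_a$ of $X$ to the space of $T_a$ has dense range. Also, $T_a$ has a cyclic vector $x_a$.

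### Step 3: an intertwiner from the shift

The remaining argument is of a known type; compare [BP] and [G3].

By (F2), there is a finite positive measure $\nu=w\,dm+\nu_s$, with $\nu_s$ singular, such that
$$\|f(T_a)x_a\|^2\le\int|f|^2\,d\nu$$
for all $f$ in the disc algebra. Forelli's lemma [Ga, §II.7] provides functions $u_n$ in the unit ball of the disc algebra with $u_n\to1$ $m$-a.e. and $u_n\to0$ $\nu_s$-a.e. Apply the inequality to $fu_n$. By weak-\* continuity of the calculus,
$$\|f(T_a)x_a\|^2\le\int|f|^2w\,dm .$$

Let $h\in H^2$ be outer with $|h|^2=1+w$. The map $fh\mapsto f(T_a)x_a$ extends to a contraction $Y$ on $H^2$. It has dense range, and $YS=T_aY$.

### Step 4: injectivity

The operator $X_aY$ commutes with $S$ and has dense range. So $X_aY=\varphi(S)$ for an outer function $\varphi\in H^\infty$. In particular, $Y$ is injective. Moreover,
$$YX_aY=Y\varphi(S)=\varphi(T_a)Y,$$
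and hence $YX_a=\varphi(T_a)$.

Let $\psi_n$ be the outer function with modulus $\min(n,1/|\varphi|)$, normalized by $(\psi_n\varphi)(0)>0$. Then $\psi_n\varphi\to1$ boundedly and pointwise in $\mathbb D$. So $\psi_n(T_a)\varphi(T_a)\to I$ weakly. Hence $\varphi(T_a)$ is injective, and so is $X_a$.

Thus $T_a$ is quasisimilar to $S$, and $T$ is quasisimilar to the isometry $S\oplus U_s$. $\square$
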